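\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cl}{cl}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
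\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}

\begin{document}
\title{The central series of a braided tensor category and of its center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a braided tensor category and its Drinfeld center have the same
nilpotency class. For a braided fusion category of class $c$ this replaces the
bound $2c$ of Gelaki and Nikshych by the exact value $c$. More precisely, we
express the lower central series of the center in terms of the two central
series of the category. We also extend their theorem on the centralizers of
the upper central series from pseudounitary modular categories to all braided
tensor categories with trivial M\"uger center. These results need neither
semisimplicity nor finiteness, and hold in every characteristic. The main tool
is a commutator of two tensor subcategories, which obeys an analogue of the
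three subgroups lemma.
\end{abstract}
\maketitle

\section{Introduction}

Gelaki and Nikshych \cite{GN} attached to a braided fusion category $\C$ an
upper central series $\C^{(n)}$ and a lower central series $\C_{(n)}$, and with
them a nilpotency class $\cl(\C)$. For the representation category of a finite
group these recover the classical notions. They proved that
\begin{equation}\label{intro duality}
(\C^{(n)})'=\C_{(n)}
\end{equation}
when $\C$ is pseudounitary and modular \cite[Theorem 6.8]{GN}, where the prime
denotes M\"uger's centralizer \cite{Mu}. From the underlying identity
$(\K_{ad})'=(\K')^{co}$ they deduced that the center of a nilpotent braided
fusion category satisfies $\cl(\Z(\C))\le 2\cl(\C)$ \cite[Theorem 6.11]{GN}.
Drinfeld, Gelaki, Nikshych and Ostrik later established that identity for all
braided fusion categories in characteristic $0$ \cite[Proposition 3.25]{DGNO}.
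We know of no improvement of the bound $2\cl(\C)$ outside special cases, such as
non-degenerate categories, or $\C=\Rep(G)$, where the answer can be read off
from the work of Naidu, Nikshych and Witherspoon \cite{NNW}.

Our aim is to obtain the sharp form of these results. Let $\C$ be any braided
tensor category over an algebraically closed field. View it inside $\Z(\C)$ by
means of its braiding, and let $F:\Z(\C)\to\C$ be the forgetful functor. We
prove that for every $n\ge 0$
\begin{equation}\label{intro main}
\Z(\C)_{(n)}=F^{-1}(\C_{(n)})\cap(\C^{(n)})'
\qquad\text{and}\qquad
F(\Z(\C)^{(n)})=\C^{(n)},
\end{equation}
the centralizer being taken in $\Z(\C)$. In particular,
\begin{equation}\label{intro class}
\cl(\Z(\C))=\cl(\C).
\end{equation}
To our knowledge \eqref{intro main} and \eqref{intro class} are new already for
fusion categories over $\mathbb{C}$. We also prove that \eqref{intro duality}
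holds whenever $\C'=\Vect$, with no other assumption on $\C$.

Section 2 fixes notation and collects standard facts.

In Section 3 we define the two central series without assuming semisimplicity.
The role of $X\ot X^*$ is played by a subalgebra $E(X)\subseteq X\ot X^*$,
modelled on the one used in Tannakian reconstruction \cite[Section 2]{DM}. For
fusion categories the definitions are those of \cite{GN}.

In Section 4 we define the \emph{mutual commutator} $[\K,\cL]$ of two tensor
subcategories, by means of a categorical version of the Schmidt decomposition of
the squared braiding. Theorem~\ref{calculus} shows that it satisfies the three
subgroups lemma and a Leibniz rule with respect to $\K\mapsto\K_{ad}$. The proof
consists in reading the Borromean braid from each of its three strands. The
Borromean rings were used as an invariant of modular categories in \cite{KMS}.
A description of nilpotent semisimple Hopf algebras by iterated commutators of
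elements was given by Cohen and Westreich \cite{CW}.

In Section 5 we prove \eqref{intro duality} (Theorem~\ref{duality}), and show
that when $\C'=\Vect$ the subcategory $\C_{(n)}$ is detected by a single pure
braid on $n+2$ strands (Corollary~\ref{braids}). For $n=1$ this is close to the
fact that a unitary TQFT is abelian if and only if it detects no three-component
Brunnian link; see \cite[Appendix A]{NPQ}.

In Section 6 we prove \eqref{intro main} and \eqref{intro class}
(Theorem~\ref{main}). For finite $\C$ we then determine the upper central series
of $\Z(\C)$ and the Frobenius-Perron dimensions of the terms of both series
(Corollary~\ref{finite}). Remark~\ref{sharp} explains why the factor $2$ cannot
be removed using only the classes of $\C$ and of its centralizer.

\section{Preliminaries}

The ground field $k$ is algebraically closed, of arbitrary characteristic.
Associativity and unit constraints are suppressed.

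\subsection{Tensor categories}
A \emph{tensor category} is an essentially small, locally finite, $k$-linear
abelian rigid monoidal category with bilinear tensor product and
$\End(\be)=k$ \cite[Section 4.1]{EGNO}. A \emph{tensor subcategory} is a full
subcategory containing $\be$ and closed under finite direct sums, subquotients,
tensor products and duals. We write $\langle X,Y,\dots\rangle$ for the tensor
subcategory generated by the listed objects, $\K\vee\cL$ for the one generated
by $\K$ and $\cL$, and $\Vect$ for $\langle\be\rangle$. If $F$ is a tensor
functor, then $F(\K)$ is the tensor subcategory generated by the objects $F(X)$,
$X\in\K$, and $F^{-1}(\N)$ consists of the objects that $F$ sends into $\N$.
The tensor product of $\C$ extends to the ind-completion $\Ind(\C)$, where it is
again exact in each variable.

Duals come with morphisms $\ev_X:X^*\ot X\to\be$ and
$\coev_X:\be\to X\ot X^*$, and $({}^*X)^*=X$. Let $X\in\C$. The \emph{mate}
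with respect to $X$ of a morphism $f:U\ot X\to U'$ in $\Ind(\C)$ is
\[
f^\sharp=(f\ot\id_{X^*})(\id_U\ot\coev_X):U\to U'\ot X^*.
\]
Taking mates is a natural bijection. The object $A_X:=X\ot X^*$ is an algebra,
which acts on $X$ by $\rho_X=\id_X\ot\ev_X$ and diagonally on $X^{\oplus r}$.
For subobjects $P,Q\subseteq A_X$ and $N\subseteq X^{\oplus r}$ we denote by $PQ$
and $PN$ the images of $P\ot Q$ and $P\ot N$ under the multiplication and the
action. Since $A_X$ has finite length, a subalgebra generated by subobjects
lying in a tensor subcategory $\N$ lies in $\N$.

\subsection{The Deligne product}\label{deligne}
We use the following properties of $\C\bt\C$. They follow from its realization
as the category of finite dimensional comodules over a tensor product of two
coalgebras; see \cite[Section 1.11]{EGNO}. One has
\[
\Hom(X\bt X',V\bt V')=\Hom(X,V)\ot_k\Hom(X',V').
\]
Every object is a subobject, and also a quotient, of an object of the form
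$V\bt V'$. The simple objects are the $V\bt V'$ with $V,V'$ simple. The functor
\[
T:\C\bt\C\to\C,\qquad V\bt V'\mapsto V\ot V',
\]
is exact. It kills no simple object, so it is faithful.

\subsection{Braidings and centers}
Let $\C$ have a braiding $c$, which we extend to $\Ind(\C)$, and put
$m_{X,Y}=c_{Y,X}c_{X,Y}$. Recall that ${}^*X\cong X^*$ and
$(c_{X,Y})^*=c_{X^*,Y^*}$. The objects $X$ and $Y$ \emph{centralize} each other
if $m_{X,Y}=\id$. The objects centralizing a given one form a tensor
subcategory. The \emph{centralizer} $\K'$ of $\K$ consists of the objects
centralizing every object of $\K$.

For $g\in\End(U\ot Z)$ we define $g_{13}\in\End(U\ot Y\ot Z)$ by
\[
g_{13}=\tau(g\ot\id_Y)\tau^{-1},\qquad \tau=\id_U\ot c_{Z,Y}.
\]
The hexagon axioms and the naturality of $c$ give
\begin{align}
m_{U\ot Y,Z}&=(m_{U,Z})_{13}\,(\id_U\ot m_{Y,Z}),\label{hex1}\\
m_{U,Y\ot Z}&=(m_{U,Y}\ot\id_Z)\,(m_{U,Z})_{13},\label{hex2}\\
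(g_{13})^\sharp&=(\id_U\ot c_{A_Z,Y})(g^\sharp\ot\id_Y),\label{mate13}
\end{align}
where the mates are taken with respect to $Z$.

The center $\Z(\C)$ is the braided tensor category of pairs $(X,e)$, where
$e_V:X\ot V\to V\ot X$ is a half-braiding. The forgetful functor
$F:\Z(\C)\to\C$ is an exact faithful tensor functor. The objects
$V_+=(V,c_{V,-})$ form a tensor subcategory $\C_+$, and the objects
$(V,c_{-,V}^{-1})$ form a tensor subcategory $\C_-$. The functor $F$ restricts
to an equivalence on each of them. We have
\begin{equation}\label{mon center}
m_{V_+,(X,e)}=e_V\,c_{V,X},
\end{equation}
and therefore $(\C_+)'=\C_-$.

\subsection{The coend}\label{coend}
Let $B=\int^{V\in\C}V\ot{}^*V\in\Ind(\C)$, with structure maps
$i_V:V\ot{}^*V\to B$, and let
\[
\delta_V=(i_V\ot\id_V)(\id_V\ot\coev_{{}^*V}):V\to B\ot V.
\]
We write $B_V\subseteq B$ for the image of $i_V$. It is the smallest subobject
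such that $\delta_V$ factors through $B_V\ot V$.

When $\C$ is braided, $B$ is a Hopf algebra in $\Ind(\C)$ and $\delta_V$ is a
left coaction, natural in $V$; see \cite{Ma,Ly}, where the mirror convention is
used. The unit is $\eta=i_\be$, the multiplication $\mu$ is determined by
\begin{equation}\label{mult}
\delta_{V\ot V'}=(\mu\ot\id_{V\ot V'})(\id_B\ot c_{V,B}\ot\id_{V'})
(\delta_V\ot\delta_{V'}),
\end{equation}
and the antipode $S$ maps $B_V$ onto $B_{V^*}$.

\section{The adjoint subcategory and the central series}

From now on $\C$ is a braided tensor category.

\subsection{Supports}
\begin{definition}
Let $X\in\C$ and $U,U'\in\Ind(\C)$. The \emph{support} of a morphism
$f:U\ot X\to U'\ot X$ is the smallest subobject $s_X(f)\subseteq A_X$ such that
$f^\sharp:U\to U'\ot A_X$ factors through $U'\ot s_X(f)$.
\end{definition}

The support exists because $U'\ot-$ preserves finite intersections. With
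$W=s_X(f)$ we obtain the \emph{canonical factorization}
\[
f=(\id_{U'}\ot\beta)(\alpha\ot\id_X),\qquad
\alpha:U\to U'\ot W,\quad \beta:W\ot X\to X,
\]
in which $\alpha$ is induced by $f^\sharp$ and $\beta$ is the restriction of
$\rho_X$.

\begin{lemma}\label{supports}
\begin{enumerate}
\item[(1)] If $h:W\to Q$ satisfies $(\id_{U'}\ot h)\alpha=0$, then $h=0$. If
$h:Q\to Q'\ot W$ satisfies $(\id_{Q'}\ot\beta)(h\ot\id_X)=0$, then $h=0$.
\item[(2)] We have $s_X(gf)\subseteq s_X(g)s_X(f)$ and
$s_X(f+g)\subseteq s_X(f)+s_X(g)$. Composing $f$ on either side with an
isomorphism of the form $h\ot\id_X$ does not change its support.
\item[(3)] If $\phi:X\to X'$ and $\psi:X'\to X$ are isomorphisms, then
$(\id\ot\phi)f(\id\ot\psi)$ has support $(\phi\ot\psi^*)(s_X(f))$.
\item[(4)] If $U=U'\in\C$ and $f$ is invertible, then
$s_X(f^{-1})\in\langle s_X(f)\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
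In the first assertion of (1), $\alpha$ factors through $U'\ot\ker h$, so
$\ker h=W$ by minimality. In the second, the mate of the vanishing morphism is
$h$ followed by the inclusion $Q'\ot W\to Q'\ot A_X$. The mate of $gf$ is
$(g^\sharp\ot\id)f^\sharp$ followed by the multiplication of $A_X$, and
$h\ot\id_X$ is supported in the image of $\coev_X$. This gives (2). Part (3) is
the naturality of mates. In (4), $f^{-1}$ is a polynomial in $f$, so its support
lies in the subalgebra generated by $s_X(f)$.
\end{proof}

\subsection{The algebra $E(X)$}
\begin{definition}
For $X\in\C$, let $E(X)$ be the largest subobject $E\subseteq A_X$ such that
$EN\subseteq N$ for all $r$ and all subobjects $N\subseteq X^{\oplus r}$.
\end{definition}

This definition does not involve the braiding, and gives the same result in any
tensor subcategory containing $X$. If $X$ is simple, then $E(X)=X\ot X^*$.

Given $v=(v_i):V\to X^{\oplus r}$ and $u=(u_i):X^{\oplus r}\to V'$, put
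$\varphi_{u,v}=\sum_i u_i\ot v_i^*:A_X\to V'\ot V^*$. Taking mates, we see that
for a subobject $W\subseteq A_X$
\begin{equation}\label{phi}
W\subseteq\ker\varphi_{u,v}\iff W\cdot\im(v)\subseteq\ker(u).
\end{equation}
Call a subobject of $A_X$ \emph{closed} if it is the kernel of some
$\varphi_{u,v}$. By Section~\ref{deligne}, the closed subobjects are exactly the
$T(R)$, where $R$ is a subobject of $X\bt X^*$.

\begin{proposition}\label{density}
Let $X\in\C$.
\begin{enumerate}
\item[(1)] If $g_V:U\ot V\to U'\ot V$ is natural in $V\in\C$, then
$s_X(g_X)\subseteq E(X)$.
\item[(2)] $E(X)$ is closed, and $E(X)=s_X(\delta_X)\cong(B_X)^*$.
\item[(3)] Let $P,W\subseteq A_X$ be subobjects such that $WN\subseteq PN$ for
all $r$ and all $N\subseteq X^{\oplus r}$. Then $W\subseteq P\,E(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $v:N\to X^{\oplus r}$ be a subobject and let $u$ be its cokernel. The
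morphism $(\id\ot\varphi_{u,v})g_X^\sharp$ is the mate of
$(\id\ot u)g_{X^{\oplus r}}(\id\ot v)=(\id\ot uv)g_N=0$. So
$s_X(g_X)N\subseteq N$ by \eqref{phi}.

We prove (2) and (3) together. Put $D=s_X(\delta_X)$. We have
$(X\ot{}^*X)^*=A_X$ and $\delta_X^\sharp=(i_X\ot\id)\coev_{X\ot{}^*X}$. Hence
$D$ is the annihilator of $\ker i_X$, and $D\cong(B_X)^*$. Applying the counit
to $\delta_X$ shows that $D$ contains the unit of $A_X$.

The extension of $T$ to ind-objects is exact and preserves colimits, so it sends
the canonical morphism $X\bt{}^*X\to\int^V V\bt{}^*V$ to $i_X$. Thus
$\ker i_X=T(R_0)$ for a subobject $R_0\subseteq X\bt{}^*X$. Writing $R_0$ as a
quotient of some $V\bt V'$, we find that $\ker i_X$ is the image of a morphism
$\sum_i w_i\ot w'_i:V\ot V'\to X\ot{}^*X$. Then $D$ is the kernel of
$\sum_i (w_i')^*\ot w_i^*$. So $D$ is closed, say $D=T(R)$.

Let $P$ and $W$ be as in (3), and let $R_1$ be the image of
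\[
(P\bt\be)\ot R\longrightarrow(P\ot X)\bt X^*\longrightarrow X\bt X^*,
\]
where the second arrow is induced by $\rho_X$. The functor $T$ is exact and
commutes with tensoring by $P$ on the left, so $T(R_1)=PD$. Hence
$PD=\ker\varphi_{u,v}$ for some $u,v$. Since $P\subseteq PD$, \eqref{phi} gives
$W\cdot\im(v)\subseteq P\cdot\im(v)\subseteq\ker(u)$, and therefore
$W\subseteq PD$. Taking for $P$ the image of $\coev_X$ and $W=E(X)$, we get
$E(X)\subseteq D$. The opposite inclusion holds by (1). This proves (2), and
with it (3).
\end{proof}

\subsection{The two central series}
\begin{definition}
Let $\K$ be a tensor subcategory of $\C$. The \emph{adjoint subcategory}
$\K_{ad}$ is generated by the objects $E(X)$, $X\in\K$. The \emph{commutator}
$\K^{co}$ is the full subcategory of those $X\in\C$ for which $E(X)\in\K$.
\end{definition}

\begin{lemma}\label{galois}
$\K^{co}$ is a tensor subcategory. For tensor subcategories $\K,\cL$ we have
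$\cL_{ad}\subseteq\K$ if and only if $\cL\subseteq\K^{co}$, and
$(\K\vee\cL)_{ad}=\K_{ad}\vee\cL_{ad}$.
\end{lemma}
\begin{proof}
By Proposition~\ref{density}(2), $X\in\K^{co}$ if and only if $B_X\in\K$. We
have $B_{X_0}\subseteq B_X$ for a subquotient $X_0$ of $X$, and
$B_{X\oplus Y}=B_X+B_Y$. Moreover $B_{X\ot Y}\subseteq\mu(B_X\ot B_Y)$ by
\eqref{mult}, and $B_{X^*}=S(B_X)$. This proves the first claim. The second is
immediate, and the third follows from the first two.
\end{proof}

\begin{definition}
The \emph{upper} and \emph{lower central series} of $\C$ are given by
\[
\C^{(0)}=\C,\quad\C^{(n+1)}=(\C^{(n)})_{ad},\qquad
\C_{(0)}=\Vect,\quad\C_{(n+1)}=(\C_{(n)})^{co}.
\]
The \emph{nilpotency class} $\cl(\C)$ is the least $n$ such that
$\C^{(n)}=\Vect$. It is $\infty$ if there is no such $n$.
\end{definition}

By Lemma~\ref{galois}, for every tensor subcategory $\K\subseteq\C$,
\begin{equation}\label{largest}
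\K\subseteq\C_{(n)}\iff\K^{(n)}=\Vect.
\end{equation}

\begin{example}
\begin{enumerate}
\item[(1)] Let $\C$ be semisimple. By Lemma~\ref{galois}, $\K_{ad}$ is generated
by the $X\ot X^*$ with $X\in\K$ simple, and $\K^{co}$ is generated by the simple
$X$ with $X\ot X^*\in\K$. So for fusion categories all the notions above agree
with those of \cite{GN}.
\item[(2)] If $\C=\Rep(G)$ for an affine group scheme $G$, then $B$ is the
algebra of functions on $G$ with the conjugation action, and
$\C_{ad}=\Rep(G/Z(G))$. Note that $\C_{ad}$ need not be closed under extensions,
unlike the adjoint subcategory of \cite[Section 4.14]{EGNO}.
\end{enumerate}
\end{example}

\section{Mutual commutators}

\begin{definition}
For $Y,Z\in\C$ put $[Y,Z]:=s_Z(m_{Y,Z})\subseteq Z\ot Z^*$. The \emph{mutual
commutator} $[\K,\cL]$ of tensor subcategories $\K,\cL\subseteq\C$ is the tensor
subcategory generated by the objects $[Y,Z]$ with $Y\in\K$ and $Z\in\cL$.
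\end{definition}

\subsection{Three lemmas on supports}
In this subsection $U\in\Ind(\C)$ and $Y,Z\in\C$, and we write
$b=\id_U\ot m_{Y,Z}$ and $\tau=\id_U\ot c_{Z,Y}$.

\begin{lemma}\label{right}
Let $f\in\End(U\ot Y)$ and $W=s_Y(f)$. Then
\[
s_Z\big(b(f\ot\id_Z)b^{-1}\big)=[W,Z].
\]
Moreover, $f\ot\id_Z$ commutes with $b$ if and only if $Z$ centralizes $W$.
\end{lemma}
\begin{proof}
Let $(\alpha,\beta)$ be the canonical factorization of $f$. For
$g\in\End(W\ot Z)$ put
\[
\Theta(g)=(\id_U\ot\beta\ot\id_Z)(\id_U\ot g_{13})(\alpha\ot\id_{Y\ot Z}).
\]
Then $\Theta(\id)=f\ot\id_Z$. By naturality of $m$ with respect to $\beta$, and
by \eqref{hex1}, we have $\Theta(m_{W,Z})=b(f\ot\id_Z)b^{-1}$. So it suffices to
show that $\Theta$ is injective and preserves supports.

By \eqref{mate13}, $\Theta(g)^\sharp=\Lambda(g^\sharp)$, where for
$h:W\to W\ot Q$ we set
\begin{align*}
\Lambda(h)&=(\id_U\ot\beta\ot\id_Q)(\id_{U\ot W}\ot c_{Q,Y})
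\big((\id_U\ot h)\alpha\ot\id_Y\big)\\
&=(\id_U\ot c_{Q,Y})(\id_{U\ot Q}\ot\beta)
\big((\id_U\ot c_{Q,W}^{-1}h)\alpha\ot\id_Y\big).
\end{align*}
The second expression and the two parts of Lemma~\ref{supports}(1) show that
$\Lambda(h)=0$ only if $h=0$. Hence $\Theta$ is injective. Also $\Lambda$ is
natural in $Q$. So for any quotient $q:A_Z\to Q$, the morphism
$(\id\ot q)\Theta(g)^\sharp=\Lambda((\id\ot q)g^\sharp)$ vanishes if and only if
$(\id\ot q)g^\sharp$ does. Thus $s_Z(\Theta(g))=s_Z(g)$.
\end{proof}

The center of $\C$ may have too few objects to detect $E(X)$ by squared
braidings. We therefore allow one strand to carry a more general label.

\begin{definition}
A \emph{probe} is an object $U\in\Ind(\C)$ together with automorphisms $a_V$ of
$U\ot V$, natural in $V\in\C$, such that for all $Y,Z\in\C$
\begin{equation}\label{probe}
a_{Y\ot Z}=(a_Y\ot\id_Z)\,(a_Z)_{13}.
\end{equation}
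We write $a(V)=s_V(a_V)$ and $\bar a(V)=s_V(a_V^{-1})$.
\end{definition}

\begin{example}\label{probes}
\begin{enumerate}
\item[(1)] By \eqref{hex2}, every $X\in\C$ is a probe with $a_V=m_{X,V}$. Here
$a(V)=[X,V]$, and $\bar a(V)\in\langle[X,V]\rangle$ by Lemma~\ref{supports}(4).
\item[(2)] The \emph{universal probe} is $U=B$ with
$a_V=(\mu\ot\id_V)(\id_B\ot\delta_V)$. The inverse of $a_V$ is obtained by
inserting the antipode after $\delta_V$. By \eqref{mult} and the associativity
of $\mu$,
\[
a_{Z\ot Y}=\tau^{-1}(a_Y\ot\id_Z)\,\tau\,(a_Z\ot\id_Y),
\]
and conjugating by $\tau$ gives \eqref{probe}. Since
$\delta_V=a_V(\eta\ot\id_V)$, the morphisms $a_V$ and $\delta_V$ have the same
support. So $a(V)=E(V)$ and $\bar a(V)\subseteq E(V)$ by
Proposition~\ref{density}.
\end{enumerate}
\end{example}

\begin{lemma}\label{left}
Let $(U,a)$ be a probe, let $f\in\End(Y\ot Z)$ and $W=s_Z(f)$. Then
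\[
s_{Y\ot Z}\big((a_Y^{-1}\ot\id_Z)(\id_U\ot f)(a_Y\ot\id_Z)\big)\cong a(W).
\]
Moreover, $\id_U\ot f$ commutes with $a_Y\ot\id_Z$ if and only if $a_W=\id$.
\end{lemma}
\begin{proof}
Let $(\alpha,\beta)$ be the canonical factorization of $f$. Put
$\alpha'=c_{W,Y}^{-1}\alpha:Y\to W\ot Y$ and
$\beta'=(\id_Y\ot\beta)(c_{W,Y}\ot\id_Z)$. For $g\in\End(U\ot W)$ put
\[
\Xi(g)=(\id_U\ot\beta')(g\ot\id_{Y\ot Z})(\id_U\ot\alpha'\ot\id_Z).
\]
Then $\Xi(\id)=\id_U\ot f$. By naturality of $a$ with respect to $\alpha$, and
by \eqref{probe}, the conjugate in the statement is $\Xi(a_W)$. Furthermore
$\Xi(g)^\sharp=(\id_U\ot j)g^\sharp$, where $j:A_W\to A_{Y\ot Z}$ is the mate of
\[
\beta'(\rho_W\ot\id_{Y\ot Z})(\id_{A_W}\ot\alpha'\ot\id_Z):
A_W\ot Y\ot Z\to Y\ot Z.
\]
Both assertions will follow once we know that $j$ is a monomorphism.

Let $Q=\ker j$, and let $t:Q\ot W\to W$ be the restriction of $\rho_W$. The
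second part of Lemma~\ref{supports}(1) gives
$(t\ot\id_Y)(\id_Q\ot\alpha')=0$. Let $\tilde t:W\to{}^*Q\ot W$ correspond to
$t$ by duality. Then $(\tilde t\ot\id_Y)\alpha'=0$, hence
$(\id_Y\ot\tilde t)\alpha=0$ by naturality of the braiding. The first part of
Lemma~\ref{supports}(1) gives $\tilde t=0$. So $t=0$, which means that $Q=0$.
\end{proof}

\begin{lemma}\label{triangle}
For $g\in\End(U\ot Y\ot Z)$ put
\[
J=s_{Y\ot Z}(g),\qquad J_Z=s_Z(g),\qquad J_Y=s_Y(\tau^{-1}g\tau).
\]
Then $J$ embeds into $J_Y\ot J_Z$, and $J_Z$ is a quotient of $J_Y^*\ot J$.
\end{lemma}
\begin{proof}
We have $J\subseteq Y\ot A_Z\ot Y^*$. By naturality of mates, $J_Z$ is the
smallest $W\subseteq A_Z$ with $J\subseteq Y\ot W\ot Y^*$. By
Lemma~\ref{supports}(3), $s_{Z\ot Y}(\tau^{-1}g\tau)=\kappa(J)$, where
$\kappa=c_{Z,Y}^{-1}\ot c_{Z^*,Y^*}$. So $J_Y$ is the smallest $W\subseteq A_Y$
with $\kappa(J)\subseteq Z\ot W\ot Z^*$. The hexagon axioms give an equality
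\[
\id_Y\ot c_{A_Z,Y^*}=(c_{Z,A_Y}\ot\id_{Z^*})\,\kappa
\]
of isomorphisms $Y\ot A_Z\ot Y^*\to A_Y\ot A_Z$. Identify $J$ with its image
under this isomorphism. Then $J_Z$ is minimal with $J\subseteq A_Y\ot J_Z$, and
$J_Y$ is minimal with $J\subseteq J_Y\ot A_Z$. By exactness of the tensor
product, $J\subseteq J_Y\ot J_Z$. This inclusion factors through $J_Y\ot I$,
where $I$ is the image of the corresponding morphism $J_Y^*\ot J\to J_Z$. So
$I=J_Z$ by minimality.
\end{proof}

\subsection{The Borromean braid}
\begin{proposition}\label{borromean}
Let $(U,a)$ be a probe and let $Y,Z\in\C$.
\begin{enumerate}
\item[(1)] The following are equivalent: $Z$ centralizes $a(Y)$; the
automorphism $a_{[Y,Z]}$ is the identity; $Y$ centralizes $a(Z)$.
\item[(2)] We have
\[
a([Y,Z])\in\big\langle[a(Y),Z],\,[\bar a(Z),Y]\big\rangle,\qquad
[a(Y),Z]\in\big\langle a([Y,Z]),\,[\bar a(Z),Y]\big\rangle.
\]
\end{enumerate}
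\end{proposition}
\begin{proof}
Put $x=a_Y\ot\id_Z$ and $y=(a_Z)_{13}$, and keep $b$ and $\tau$ as above. The
product $xy=a_{Y\ot Z}$ commutes with $b$ by naturality. Hence
$x^{-1}bx=yby^{-1}$, and the automorphism $g=x^{-1}bxb^{-1}$ can be written in
three ways:
\[
g=x^{-1}\,(bxb^{-1})=(x^{-1}bx)\,b^{-1}=y\,(by^{-1}b^{-1}).
\]
Note also that $\tau^{-1}y\tau=a_Z\ot\id_Y$ and
$\tau^{-1}b\tau=\id_U\ot m_{Z,Y}$. Apply Lemma~\ref{right} to the first
expression, Lemma~\ref{left} to the second, and Lemma~\ref{right} to the
conjugate of the third by $\tau$. We find that each condition in (1) is
equivalent to $g=\id$. By Lemma~\ref{supports}(2),(3), the factors outside the
parentheses do not affect the relevant supports, up to isomorphism. Hence
\[
s_Z(g)=[a(Y),Z],\qquad s_{Y\ot Z}(g)\cong a([Y,Z]),\qquad
s_Y(\tau^{-1}g\tau)=[\bar a(Z),Y].
\]
Now (2) follows from Lemma~\ref{triangle}.
\end{proof}

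\subsection{Commutator identities}
\begin{lemma}\label{basic}
Let $\K,\cL,\N$ be tensor subcategories of $\C$.
\begin{enumerate}
\item[(1)] $\langle[Y,Z]\rangle=\langle[Z,Y]\rangle$ for all $Y,Z\in\C$, and
$[\K,\cL]=[\cL,\K]\subseteq\K_{ad}\cap\cL_{ad}$.
\item[(2)] The objects $V$ such that $[V,Z]\in\N$ for all $Z\in\cL$ form a
tensor subcategory.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Lemma~\ref{triangle} with $U=\be$ and $g=m_{Y,Z}$. Then $J$ is a
quotient of $\be$, so $[Y,Z]$ is a quotient of $[Z,Y]^*$. By symmetry the two
objects generate the same subcategory. Also $[Y,Z]\subseteq E(Z)$ by
Proposition~\ref{density}(1).

(2) The class contains $\be$. It is closed under direct sums and subquotients,
because $m_{V,Z}^\sharp$ is natural in $V$. By \eqref{hex1}, \eqref{mate13} and
Lemma~\ref{supports}(2), $[V\ot V',Z]\subseteq[V,Z]\,[V',Z]$, so it is closed
under tensor products. Finally, let $(\alpha,\beta)$ be the canonical
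factorization of $m_{V,Z}$, and $W=[V,Z]$. Dualizing, we get
\[
m_{Z^*,V^*}=(\id_{Z^*}\ot\alpha^*)(\beta^*\ot\id_{V^*}),\qquad
\alpha^*:W^*\ot V^*\to V^*.
\]
So $[Z^*,V^*]$ is contained in the image of the mate $W^*\to A_{V^*}$ of
$\alpha^*$. By (1), $[V^*,Z^*]\in\langle[V,Z]\rangle$. Since every object of
$\cL$ is the dual of an object of $\cL$, the class is closed under duals.
\end{proof}

\begin{theorem}\label{calculus}
Let $\K,\cL,\M$ be tensor subcategories of a braided tensor category.
\begin{enumerate}
\item[(1)] The condition $[\K,\cL]\subseteq\M'$ is symmetric in $\K,\cL,\M$.
\item[(2)] $[\K,[\cL,\M]]\subseteq[[\K,\cL],\M]\vee[[\K,\M],\cL]$.
\item[(3)] $[\K,\cL]_{ad}\subseteq[\K_{ad},\cL]\vee[\K,\cL_{ad}]$.
\item[(4)] $[\K_{ad},\cL]\subseteq[\K,\cL]_{ad}\vee[\K,\cL_{ad}]$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1) and (2), apply Proposition~\ref{borromean} to the probe $X\in\K$ of
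Example~\ref{probes}(1), with $Y\in\cL$ and $Z\in\M$. Its first part gives (1).
Its second part shows that $[X,[Y,Z]]$ lies in the right-hand side of (2), and
Lemma~\ref{basic} allows us to replace $[Y,Z]$ by any object of $[\cL,\M]$.

For (3) and (4), use the universal probe, with $Y\in\K$ and $Z\in\cL$. Then
$a(Y)=E(Y)\in\K_{ad}$ and $\bar a(Z)\in\cL_{ad}$. By
Proposition~\ref{borromean}(2), $E([Y,Z])$ lies in the right-hand side of (3),
and $[E(Y),Z]$ lies in the right-hand side of (4). We pass from generators to
the subcategories they generate by Lemma~\ref{galois} in the first case, and by
Lemma~\ref{basic}(2) in the second.
\end{proof}

\begin{corollary}\label{graded}
$[\C^{(n)},\cL]\subseteq\cL^{(n+1)}$ for all $n\ge0$ and all tensor
subcategories $\cL\subseteq\C$.
\end{corollary}
\begin{proof}
The case $n=0$ is Lemma~\ref{basic}(1). By Theorem~\ref{calculus}(4),
$[\C^{(n+1)},\cL]$ is contained in
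$[\C^{(n)},\cL]_{ad}\vee[\C^{(n)},\cL_{ad}]$, and by induction both terms lie in
$\cL^{(n+2)}$.
\end{proof}

\section{Central series and centralizers}

\begin{lemma}\label{detect}
For the universal probe, $a_W=\id$ if and only if $W\in\Vect$.
\end{lemma}
\begin{proof}
We have $a_\be=\id$, so $a_W=\id$ for $W\in\Vect$. Conversely, let $a_W=\id$ and
put $X=W\oplus\be$. Then $a_X=\id$, so $E(X)=a(X)$ is the image of $\coev_X$,
which is simple. By Proposition~\ref{density}(2), $E(X)=T(R)$ for some
$R\subseteq X\bt X^*$. Since $T$ is exact and faithful, $R$ is simple, say
$R=V\bt V'$ with $V$ simple. Write the inclusion of $R$ as
$\sum_i u_i\bt u_i'$. Then $\coev_X$ factors through $\sum_i u_i\ot u_i'$.
Undoing the mate, we see that $\id_X$ is a sum of morphisms factoring through
$V$. So $X$ is a direct sum of copies of $V$. As $X$ contains $\be$, we conclude
that $X\in\Vect$.
\end{proof}

\begin{theorem}\label{duality}
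Let $\K,\cL$ be tensor subcategories of a braided tensor category $\C$. Then
\begin{equation}\label{three}
\K_{ad}\subseteq\cL'\iff[\K,\cL]=\Vect\iff\cL_{ad}\subseteq\K'.
\end{equation}
Consequently $(\K_{ad})'=(\K')^{co}$. If $\C'=\Vect$, then
$(\C^{(n)})'=\C_{(n)}$ for all $n\ge0$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{borromean}(1) to the universal probe. By
Lemma~\ref{detect}, $Z$ centralizes $E(Y)$ if and only if $[Y,Z]\in\Vect$, if
and only if $Y$ centralizes $E(Z)$. This is \eqref{three}. By
Lemma~\ref{galois}, it follows that $(\K_{ad})'$ and $(\K')^{co}$ contain the
same tensor subcategories $\cL$, so they are equal. The last claim follows by
induction on $n$.
\end{proof}

Iterating \eqref{three}, we obtain for all $i,j\ge0$
\begin{equation}\label{shift}
\K^{(i+j)}\subseteq\cL'\iff\K^{(i)}\subseteq(\cL^{(j)})'.
\end{equation}

Let $x_j$ be the pure braid in which the strands $j$ and $j+1$ make one full
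twist. Define pure braids $w_j$ on $j$ strands by $w_2=x_1$ and
$w_{j+1}=w_j^{-1}x_jw_jx_j^{-1}$.

\begin{corollary}\label{braids}
Suppose that $\C'=\Vect$. An object $X$ lies in $\C_{(n)}$ if and only if
$w_{n+2}$ acts as the identity on $X_1\ot\cdots\ot X_{n+1}\ot X$ for all
$X_1,\dots,X_{n+1}\in\C$. In particular, $\cl(\C)\le n$ if and only if $w_{n+2}$
acts trivially for all choices of objects.
\end{corollary}
\begin{proof}
Put $W_1=X_1$ and $W_{j+1}=[W_j,X_{j+1}]$. By Lemma~\ref{right} and induction,
$s_{X_j}(w_j)=W_j$ for $j\ge2$, and $w_{n+2}$ acts trivially if and only if $X$
centralizes $W_{n+1}$. Put $\N_1=\C$ and $\N_{j+1}=[\N_j,\C]$. By
Lemma~\ref{basic}(2), $\N_j$ is generated by the objects $W_j$ as the $X_i$
vary. So we must show that $(\N_{n+1})'=\C_{(n)}$. This is true for $n=0$. By
Theorem~\ref{calculus}(1) and \eqref{three},
\[
\cL\subseteq(\N_{j+1})'\iff[\N_j,\cL]\subseteq\C'=\Vect
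\iff\cL_{ad}\subseteq(\N_j)'.
\]
Hence $(\N_{j+1})'=((\N_j)')^{co}$, and the claim follows by induction.
\end{proof}

\section{The central series of the center}

In this section we write $\Z=\Z(\C)$. All centralizers and mutual commutators
are taken in $\Z$. We identify $\C$ with $\C_+$, so that $F$ is the identity on
$\C$ and $\C'=\C_-$. For tensor subcategories $\K\subseteq\C$ and
$\cS\subseteq\Z$ we have $[\K,\cS]\subseteq\C$ by Lemma~\ref{basic}(1).

\subsection{Adjoint subcategories and the forgetful functor}
\begin{proposition}\label{forget}
For every tensor subcategory $\cS\subseteq\Z$,
\[
F(\cS_{ad})=F(\cS)_{ad}\vee[\C,\cS].
\]
\end{proposition}
\begin{proof}
Let $X\in\cS$ have half-braiding $e$. We compare two subobjects of $A_{F(X)}$,
namely $E(F(X))$ and $F(E(X))$, where $E(X)$ is computed in $\Z$.

By \eqref{phi}, $E(X)$ is the intersection of the kernels of the morphisms
$\varphi_{u,v}$, where $v$ runs through the subobjects of the $X^{\oplus r}$ in
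$\Z$ and $u$ is the cokernel of $v$. Finitely many of these kernels suffice.
Since $F$ is exact, it follows that $E(F(X))\subseteq F(E(X))$. So
$F(X)\in F(\cS_{ad})^{co}$, and Lemma~\ref{galois} gives
$F(\cS)_{ad}\subseteq F(\cS_{ad})$. Also $[\C,\cS]\subseteq\C\cap\cS_{ad}$ by
Lemma~\ref{basic}(1). This proves one inclusion.

For the other, let $P\subseteq A_X$ be the unital subalgebra generated by the
subobjects $[V_+,X]$, $V\in\C$. Then $P\in[\C,\cS]$. Let
$N\subseteq F(X)^{\oplus r}$ be a subobject in $\C$, and put $N_1=F(P)N$. Then
$N_1$ contains $N$ and is stable under $F(P)$. By the canonical factorization of
$m_{V_+,X}$, the morphism $m_{V_+,X^{\oplus r}}$ maps $V\ot N_1$ into itself. By
\eqref{mon center}, $e_V^{\oplus r}$ therefore maps $N_1\ot V$ into $V\ot N_1$.
This restriction is a monomorphism between objects of the same length, hence an
isomorphism. So $N_1$ underlies a subobject of $X^{\oplus r}$ in $\Z$, and
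\[
F(E(X))\,N\subseteq F(E(X))\,N_1\subseteq N_1=F(P)\,N.
\]
Proposition~\ref{density}(3) now gives $F(E(X))\subseteq F(P)\,E(F(X))$, and the
right-hand side lies in $[\C,\cS]\vee F(\cS)_{ad}$. Since the objects $E(X)$
generate $\cS_{ad}$, the proof is complete.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{main}
Let $\C$ be a braided tensor category. For every $n\ge0$:
\begin{enumerate}
\item[(1)] $F(\Z(\C)^{(n)})=\C^{(n)}=\C\cap\Z(\C)^{(n)}$;
\item[(2)] $\Z(\C)_{(n)}=F^{-1}(\C_{(n)})\cap(\C^{(n)})'$.
\end{enumerate}
In particular, $\cl(\Z(\C))=\cl(\C)$.
\end{theorem}
\begin{proof}
(1) Clearly $F(\Z)=\C$. If $F(\Z^{(n)})=\C^{(n)}$, then
Proposition~\ref{forget} and Corollary~\ref{graded} give
\[
F(\Z^{(n+1)})=\C^{(n+1)}\vee[\C,\Z^{(n)}]=\C^{(n+1)}.
\]
This proves the first equality. The second follows from the inclusions
$\C^{(n)}\subseteq\C\cap\Z^{(n)}\subseteq F(\Z^{(n)})$.

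(2) Let $\cS\subseteq\Z$ be a tensor subcategory. By \eqref{largest}, it
suffices to prove that
\begin{equation}\label{goal}
\cS^{(n)}=\Vect\iff F(\cS)^{(n)}=\Vect\ \text{ and }\ \cS\subseteq(\C^{(n)})'.
\end{equation}
By Proposition~\ref{forget}, $F(\cS)^{(n)}\subseteq F(\cS^{(n)})$. By
\eqref{shift},
\begin{equation}\label{minus}
\cS\subseteq(\C^{(n)})'\iff\cS^{(n)}\subseteq\C'=\C_-.
\end{equation}
So the left side of \eqref{goal} implies the right side.

For the converse, define tensor subcategories of $\C$ by $\T_0=\Vect$ and
\[
\T_l=\bigvee_{i+j=l-1}[\C^{(i)},\cS^{(j)}],\qquad l\ge1.
\]
By Lemma~\ref{galois} and Theorem~\ref{calculus}(3),
$(\T_l)_{ad}\subseteq\T_{l+1}$. We claim that
\begin{equation}\label{estimate}
F(\cS^{(l)})\subseteq F(\cS)^{(l)}\vee\T_l\qquad\text{for all } l\ge0.
\end{equation}
This is clear for $l=0$. If it holds for $l$, then Proposition~\ref{forget}
gives
\begin{align*}
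F(\cS^{(l+1)})&=F(\cS^{(l)})_{ad}\vee[\C,\cS^{(l)}]\\
&\subseteq F(\cS)^{(l+1)}\vee(\T_l)_{ad}\vee[\C,\cS^{(l)}]
\subseteq F(\cS)^{(l+1)}\vee\T_{l+1}.
\end{align*}

Now assume the right side of \eqref{goal}. If $i+j=n-1$, then $\C^{(i+1)}$
centralizes $\cS^{(j)}$ by \eqref{shift}, so $[\C^{(i)},\cS^{(j)}]=\Vect$ by
\eqref{three}. Thus $\T_n=\Vect$, and \eqref{estimate} gives
$F(\cS^{(n)})=\Vect$. On the other hand, $\cS^{(n)}\subseteq\C_-$ by
\eqref{minus}, and $F$ restricts to an equivalence on $\C_-$. Hence
$\cS^{(n)}=\Vect$. This proves (2).

Finally, if $\cl(\C)\le n$, then $\C^{(n)}=\Vect$ and $\C_{(n)}=\C$. So
$\Z_{(n)}=\Z$ by (2), that is, $\cl(\Z)\le n$. The inequality
$\cl(\C)\le\cl(\Z)$ holds because $\C\subseteq\Z$.
\end{proof}

\subsection{Finite tensor categories}
Let $\M$ be a braided finite tensor category with trivial M\"uger center.
Shimizu \cite[Section 4]{Sh} proved that its tensor subcategories satisfy
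\begin{gather*}
\K''=\K,\qquad\FPdim(\K)\FPdim(\K')=\FPdim(\M),\\
\FPdim(\K\vee\cL)\FPdim(\K\cap\cL)=\FPdim(\K)\FPdim(\cL).
\end{gather*}
For fusion categories see \cite{Mu,DGNO}. With Theorem~\ref{duality}, the first
formula shows that $\M^{(n)}$ and $\M_{(n)}$ are centralizers of each other.
If $\C$ is finite, all this applies to $\M=\Z(\C)$, which has dimension
$\FPdim(\C)^2$ and trivial M\"uger center; see \cite[Sections 7.16 and
8.6]{EGNO} and \cite[Theorem 1.1]{Sh}.

\begin{corollary}\label{finite}
Let $\C$ be a braided finite tensor category, and let $n\ge0$. Then
\[
\Z(\C)^{(n)}=\C^{(n)}\vee F^{-1}(\C_{(n)})',\qquad
\C^{(n)}=\C\cap(\Z(\C)_{(n)})',
\]
and
\[
\frac{\FPdim(\Z(\C)_{(n)})}{\FPdim(\C)}
=\frac{\FPdim(\C)}{\FPdim(\Z(\C)^{(n)})}
=\frac{\FPdim(\C_{(n)})}{\FPdim(\C^{(n)})}.
\]
\end{corollary}
\begin{proof}
Taking centralizers is an order-reversing involution of the lattice of tensor
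subcategories of $\Z$, and it exchanges $\Z^{(n)}$ and $\Z_{(n)}$. So the first
two formulas follow from parts (2) and (1) of Theorem~\ref{main}, and the first
equality of dimensions is clear. By \eqref{largest},
$\Z_{(n)}\cap\C_-=(\C_-)_{(n)}$, which has dimension $\FPdim(\C_{(n)})$. Also
\[
\Z_{(n)}\vee\C_-=(\Z^{(n)}\cap\C)'=(\C^{(n)})',
\]
which has dimension $\FPdim(\C)^2/\FPdim(\C^{(n)})$. The product of these two
dimensions is $\FPdim(\Z_{(n)})\FPdim(\C)$, as required.
\end{proof}

\begin{corollary}
Morita equivalent braided finite tensor categories have the same nilpotency
class. If $H$ is a semisimple quasitriangular Hopf algebra, then $\Rep(H)$ and
$\Rep(D(H))$ have the same nilpotency class.
\end{corollary}
\begin{proof}
Morita equivalent finite tensor categories have equivalent centers
\cite[Section 7.16]{EGNO}, and $\Rep(D(H))\cong\Z(\Rep(H))$. Apply
Theorem~\ref{main}.
\end{proof}

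\begin{example}
Let $k$ have characteristic $0$ and let $\C=\Rep(G)$ for a finite group $G$, with
upper central series $Z_n(G)$ and lower central series $\gamma_n(G)$, where
$\gamma_1(G)=G$. Then $\Z(\C)$ is the category of conjugation-equivariant vector
bundles on $G$. Theorem~\ref{main}(2) says that $\Z(\C)_{(n)}$ consists of the
bundles supported on $Z_n(G)$ on which $\gamma_{n+1}(G)$ acts trivially. This is
the subcategory $\cS(Z_n(G),\gamma_{n+1}(G),1)$ of \cite{NNW}. Its dimension is
$|Z_n(G)|\,[G:\gamma_{n+1}(G)]$, in agreement with Corollary~\ref{finite}.
\end{example}

\begin{remark}\label{sharp}
\begin{enumerate}
\item[(1)] For a tensor subcategory $\K$ of a braided tensor category $\M$,
\eqref{shift} gives $\cl(\M)\le\cl(\K)+\cl(\K')$. The proof of
\cite[Theorem 6.11]{GN} is this inequality for $\C\subseteq\Z(\C)$. In general
the inequality cannot be improved. Indeed, let $\M=\Z(\Rep(G))$ for a finite
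group $G$ of class $2c$, and let $\K=\M^{(c)}$. Then $\M$ has class $2c$, while
$\K$ and $\K'=\M_{(c)}$ both have class $c$.
\item[(2)] The braiding is essential in Theorem~\ref{main}. For a non-trivial
finite group $G$, the fusion category $\Vect_G$ has class $1$, while its center
$\Z(\Vect_G)\cong\Z(\Rep(G))$ has the class of $G$.
\item[(3)] Unlike $(\M^{(n)})'=\M_{(n)}$, the equality $(\M_{(n)})'=\M^{(n)}$
can fail for infinite $\M$ with $\M'=\Vect$. For the finite dimensional type $1$
modules over $U_q(\mathfrak{sl}_2)$ with $q$ generic, $\M_{(1)}=\Vect$ and
$\M^{(1)}\neq\M$.
\end{enumerate}
\end{remark}

\end{document}
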